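\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf A Short Proof of Fulman's Poisson Approximation\\ for Descents after Shuffles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Poisson Approximation for Descents}
\end{center}


\medskip

{\bf Abstract}: In his study of minimum parsimony distance, Fulman used Stein's method and generating functions to prove a Poisson approximation for the number of descents after a cut and riffle shuffles. This paper gives a short elementary proof, with a smaller error term. A termwise comparison of the $k$-shuffle with the $(k-1)$-shuffle bounds the chance that the number of cyclic descents differs from $k$. When that number equals $k$, the statistic in the theorem is a single Bernoulli variable. Fulman's corollaries for cyclic descents and for shuffles without cuts follow as well.

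\section{Introduction}

The minimum parsimony distance of a permutation is the least number of shuffles of a given type which can produce it from the identity. The notion comes from genome rearrangement, where one wants to know how well this distance reflects the number of moves that really took place. Berestycki and Durrett \cite{BeDu} treated the question for random transpositions, and Fulman \cite{F} treated it for riffle shuffles, with and without cuts. Our purpose is to give a simpler proof of the main theorem of \cite{F}.

For riffle shuffles the question is one about descents. A permutation $\pi \in S_n$ has a descent at $i<n$ if $\pi(i)>\pi(i+1)$. Cyclic descents are defined in the same way, but allowing $i=n$, with $\pi(n+1)=\pi(1)$. Write $d(\pi)$ and $c(\pi)$ for the numbers of descents and cyclic descents, and for a positive integer $k$ put
\[ R_{k,n}(\pi) = \frac{1}{k^n} \binom{n+k-d(\pi)-1}{n}, \qquad
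C_{k,n}(\pi) = \frac{1}{nk^{n-1}} \binom{n+k-c(\pi)-1}{n-1}. \]
When $k=2^r$, the first is the chance that $r$ Gilbert-Shannon-Reeds shuffles produce $\pi^{-1}$ \cite{BD}, and the second is the same chance when the deck is first cut at a uniform position \cite{F1}. The corresponding parsimony distances are $\lceil \log_2(d(\pi)+1) \rceil$ and $\lceil \log_2 c(\pi) \rceil$.

We recall the relevant earlier work. In the limit $k \rightarrow \infty$ both measures are uniform, and then $d$ is asymptotically normal \cite{T}. Estimates for the mean and variance of $d$ under $R_{k,n}$ are in \cite{SGO} and in Section 4 of \cite{F}; these are separate results which we do not revisit. For small $k$, let $\pp_C$ denote probability under $C_{k,n}$ and let $\pp_{\lambda}$ be the Poisson distribution with mean $\lambda=k/n$. Theorem 3.3 of \cite{F} states that for every subset $A$ of $\zz^+=\{0,1,2,\ldots\}$,
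\begin{equation} \label{target}
|\pp_C(k-d \in A) - \pp_{\lambda}(A)| \leq \left(\frac{k}{n}\right)^2 + k(n+1) \left(1-\frac{1}{k}\right)^n.
\end{equation}
The proof in \cite{F} is the only earlier one we know. It forms an exchangeable pair by rotating $\pi$, inserts the pair into Stein's equation, and estimates the three resulting terms. This takes bounds on the solution of Stein's equation from \cite{BHJ} and an exact formula for the mean of $c$, found by differentiating a generating function.

We prove (\ref{target}) with its last term replaced by the smaller quantity
\[ \mu = n \left(1-\frac{1}{k}\right)^{n-1}. \]
The technique is to compare two neighboring values of $k$. If $c(\pi)<k$, the defining formula shows that $C_{k,n}(\pi) \leq \mu \, C_{k-1,n}(\pi)$. Hence $c=k$ outside an event of probability at most $\mu$. Given $c=k$, the variable $k-d$ only records whether position $n$ is one of the $k$ cyclic descents, so it is Bernoulli with mean $\lambda$. Such a variable is within $\lambda^2$ of a Poisson variable. This is the whole argument. It uses no Stein's method, generating functions or moment formulas, and it shows where each of the two error terms comes from.

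The ingredients are classical or nearly so. The rotation symmetry is Fulman's, and he counts the rotations with a cyclic descent at $n$ in \cite{F1}, in Lemma 3.3 of \cite{F3}, and in the proof of Proposition 3.4 of \cite{F}. The Bernoulli estimate is the one-summand case of Le Cam's inequality \cite{L}. In terms of the Eulerian number $A_{n-1,k}$, which counts elements of $S_{n-1}$ with $k-1$ descents, our bound on $\pp_C(c \neq k)$ reads $A_{n-1,k} \geq k^{n-1}-n(k-1)^{n-1}$. The right side consists of the first two terms of the usual alternating sum for $A_{n-1,k}$ (\cite{Co}, page 243), and we do not claim the inequality as new. Our contribution is the route to (\ref{target}) by termwise comparison and conditioning. Every fact used on that route is proved below.

The paper is arranged as follows. Section \ref{compare} carries out the comparison. Section \ref{poisson} proves the theorem, and then the Poisson approximations for $k-c$ under $C_{k,n}$ and $k-1-d$ under $R_{k,n}$. Section \ref{other}, which is not needed for these proofs, shows that the error term $\mu$ is sharp.

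\section{The measures and their comparison} \label{compare}

This section bounds the chance that $c \neq k$. In discussing $C_{k,n}$ we assume from now on that $n \geq 2$. Nothing is lost, since for $n=1$ the right side of (\ref{target}) is at least $1$. Every permutation then has a cyclic descent, and $C_{k,n}(\pi)=0$ if $c(\pi)>k$. Thus $1 \leq c \leq k$ on the support of $C_{k,n}$.

Lemma \ref{mass} is known, and we include the standard proof for completeness. The main theorem needs from it only that the measures $C_{k,n}$ have total mass one, which the statement (\ref{target}) already presupposes.

\begin{lemma} \label{mass} (\cite{BD}, \cite{F1}) Both $R_{k,n}$ and $C_{k,n}$ are probability measures. The distribution of $c$ under $C_{k,n}$ is that of $d+1$ under $R_{k,n-1}$.
\end{lemma}

\begin{proof} Give each of the symbols $1,\ldots,n$ a label in $\{1,\ldots,k\}$, and sort the symbols by label, breaking ties in increasing order. The result is $\pi(1) \cdots \pi(n)$ exactly when the labels along this list increase weakly, and strictly at each descent. Lowering each label by the number of descents preceding it matches these labelings with the weakly increasing sequences of length $n$ in $\{1,\ldots,k-d(\pi)\}$. So $\pi$ arises from $\binom{n+k-d(\pi)-1}{n}$ of the $k^n$ labelings, and $R_{k,n}$ has mass one.

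Next, rotate the list $\pi(1) \cdots \pi(n)$ until the symbol $n$ is last, and delete that symbol. This is an $n$-to-one map $\pi \mapsto \sigma$ from $S_n$ onto $S_{n-1}$. It satisfies $c(\pi)=d(\sigma)+1$, and hence $C_{k,n}(\pi)=R_{k,n-1}(\sigma)/n$. The remaining assertions follow. \end{proof}

The next lemma is the key step.

\begin{lemma} \label{key} $\pp_C(c \neq k) \leq \mu$, where $\mu=n(1-\frac{1}{k})^{n-1}$.
\end{lemma}

\begin{proof} If $k=1$, then $c=k$ with probability one. Let $k \geq 2$, and suppose that $y=k-c(\pi)$ is at least $1$. Since $\binom{n-1+y}{n-1}=\frac{n-1+y}{y}\binom{n-2+y}{n-1}$ and $\frac{n-1+y}{y} \leq n$,
\[ C_{k,n}(\pi) = \frac{n-1+y}{y} \left(1-\frac{1}{k}\right)^{n-1} C_{k-1,n}(\pi) \leq \mu \, C_{k-1,n}(\pi). \]
Sum over all $\pi$ with $c(\pi)<k$, and use that $C_{k-1,n}$ has mass one. \end{proof}

\section{Poisson regime} \label{poisson}

This section proves (\ref{target}) and its two corollaries. The total variation distance between probability measures $P,Q$ on $\zz^+$ is
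\[ \|P-Q\| = \max_{A} |P(A)-Q(A)| = \sum_{j : P(j)>Q(j)} (P(j)-Q(j)). \]

\begin{theorem} \label{main} Suppose that $k \geq 1$ and $n \geq 2$, and set $\lambda=\frac{k}{n}$. Every $A \subseteq \zz^+$ satisfies
\[ |\pp_C(k-d \in A) - \pp_{\lambda}(A)| \leq \left(\frac{k}{n}\right)^2 + n \left(1-\frac{1}{k}\right)^{n-1}. \]
In particular, (\ref{target}) holds.
\end{theorem}

\begin{proof} We may assume that $k<n$, as otherwise the bound is at least $1$. The event $c=k$ then has positive probability, since it contains the permutation $k,k-1,\ldots,1,k+1,\ldots,n$.

Condition on this event. The permutation is then uniform among those with $k$ cyclic descents. That set is closed under rotation, so each of the $n$ positions is a cyclic descent with the same probability, which must be $k/n$. But $k-d=c-d$ is the indicator of a cyclic descent at position $n$. So its conditional distribution is the Bernoulli distribution $B_{\lambda}$ with mean $\lambda$. Conditioning on $c=k$ changes any probability by at most $\pp_C(c \neq k)$, so Lemma \ref{key} gives
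\[ |\pp_C(k-d \in A) - B_{\lambda}(A)| \leq \mu. \]
Since $1-\lambda \leq e^{-\lambda}$, the only point at which $B_{\lambda}$ exceeds $\pp_{\lambda}$ is $1$. Hence
\[ \|B_{\lambda}-\pp_{\lambda}\| = \lambda(1-e^{-\lambda}) \leq \lambda^2. \]
Adding the two estimates proves the first assertion.

The last term of (\ref{target}) equals $(k-1)\frac{n+1}{n}\mu$. This is at least $\mu$ for $k \geq 2$, and $\mu=0$ for $k=1$. So (\ref{target}) follows. \end{proof}

We turn to the two statistics which determine minimum parsimony distance. Corollaries 3.5 and 3.7 of \cite{F} deduce bounds for them from (\ref{target}), at the cost of an additional term $2\lambda$. Smaller bounds come directly from Lemma \ref{key}.

\begin{cor} Let $k \geq 1$ and $A \subseteq \zz^+$.
\begin{enumerate}
\item If $n \geq 2$ and $\lambda=\frac{k}{n}$, then
\[ |\pp_C(k-c \in A) - \pp_{\lambda}(A)| \leq \frac{k}{n} + n \left(1-\frac{1}{k}\right)^{n-1}. \]
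\item If $n \geq 1$ and $\lambda=\frac{k}{n+1}$, then
\[ |\pp_{R_{k,n}}(k-1-d \in A) - \pp_{\lambda}(A)| \leq \frac{k}{n+1} + (n+1) \left(1-\frac{1}{k}\right)^{n}. \]
\end{enumerate}
\end{cor}

\begin{proof} By Lemma \ref{key}, the distribution of $k-c$ is within $\mu$ of the point mass at $0$. That point mass is within $1-e^{-\lambda} \leq \lambda$ of $\pp_{\lambda}$. This proves part 1. By Lemma \ref{mass}, part 2 is part 1 with $n+1$ in place of $n$. \end{proof}

\section{The boundary of the regime} \label{other}

This section describes what happens when $\mu$ stops being small, which is when $k$ is about $n/\log n$. Comparing $k$ with $k-r$ instead of $k-1$ gives a Poisson limit with a different mean.

Write $(x)_r=x(x-1)\cdots(x-r+1)$, and let $\ee_C$ denote expectation under $C_{k,n}$. We use the method of factorial moments (\cite{JLR}, Section 6.1): if $\zz^+$-valued random variables $Y_n$ satisfy $\ee[(Y_n)_r] \rightarrow \theta^r$ for each $r \geq 1$, then they converge in distribution to $\pp_{\theta}$.

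\begin{prop} \label{sharp} Let $n \rightarrow \infty$, with $k$ varying so that $\mu \rightarrow \theta \in (0,\infty)$. Then under $C_{k,n}$, both $k-c$ and $k-d$ converge in distribution to $\pp_{\theta}$.
\end{prop}

\begin{proof} Taking logarithms in the hypothesis shows that $k \sim n/\log n$. Fix $r \geq 1$, take $n$ so large that $r<k<n$, and put $Y=k-c$. For $Y \geq 0$,
\[ \frac{(Y)_r}{(n-1+Y)_r} \binom{n-1+Y}{n-1} = \binom{n-1+Y-r}{n-1}, \]
both sides being zero if $Y<r$. Therefore
\[ \ee_C \left[ \frac{(Y)_r}{(n-1+Y)_r} \right] = \left(1-\frac{r}{k}\right)^{n-1} \sum_{\pi \in S_n} C_{k-r,n}(\pi) = \left(1-\frac{r}{k}\right)^{n-1}. \]
Since $0 \leq Y<k=o(n)$, the denominator on the left is $(1+o(1))n^r$, uniformly in $Y$. As $n/k^2 \rightarrow 0$, we obtain
\[ \ee_C[(Y)_r] \sim n^r \left(1-\frac{r}{k}\right)^{n-1} = \mu^r e^{O(n/k^2)} \rightarrow \theta^r. \]
This proves the claim for $k-c$. By rotation symmetry, $\pp_C(d \neq c)=\ee_C(c)/n \leq k/n \rightarrow 0$, which gives the claim for $k-d$. \end{proof}

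Every $\theta>0$ occurs, for instance with $k=\lfloor n/\log(n/\theta) \rfloor$. Along such a sequence $\lambda \rightarrow 0$, so the total variation distance estimated in Theorem \ref{main} tends to $1-e^{-\theta}$, while the bound tends to $\theta$. Taking $\theta$ small shows that the term $\mu$ cannot be replaced by $a\mu$ for any constant $a<1$. It also follows that $k/n \rightarrow 0$ does not by itself make $\pp_{k/n}$ a good approximation.

\begin{thebibliography}{BeDu}

\bibitem[BHJ]{BHJ} Barbour, A. D., Holst, L., and Janson, S., {\it Poisson approximation}, Oxford University Press, 1992.

\bibitem[BD]{BD} Bayer, D. and Diaconis, P., Trailing the dovetail shuffle to its lair, {\it Ann. Appl. Probab.} {\bf 2} (1992), 294--313.

\bibitem[BeDu]{BeDu} Berestycki, N. and Durrett, R., A phase transition in the random transposition random walk, {\it Probab. Theory Related Fields} {\bf 136} (2006), 203--233.

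\bibitem[Co]{Co} Comtet, L., {\it Advanced combinatorics}, Reidel, 1974.

\bibitem[F1]{F1} Fulman, J., Affine shuffles, shuffles with cuts, the Whitehouse module, and patience sorting, {\it J. Algebra} {\bf 231} (2000), 614--639.

\bibitem[F2]{F3} Fulman, J., A card shuffling analysis of deformations of the Plancherel measure of the symmetric group, {\it Electron. J. Combin.} {\bf 11} (2004), R21. Numbering follows arXiv:math/0302293.

\bibitem[F3]{F} Fulman, J., Stein's method and minimum parsimony distance after shuffles, arXiv:math/0410622. Published as: Stein's method and descents after riffle shuffles, {\it Electron. J. Probab.} {\bf 10} (2005), 901--924. Numbering follows the arXiv version dated October 25, 2004.

\bibitem[JLR]{JLR} Janson, S., {\L}uczak, T., and Ruci\'nski, A., {\it Random graphs}, Wiley, 2000.

\bibitem[L]{L} Le Cam, L., An approximation theorem for the Poisson binomial distribution, {\it Pacific J. Math.} {\bf 10} (1960), 1181--1197.

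\bibitem[SGO]{SGO} Stark, D., Ganesh, A., and O'Connell, N., Information loss in riffle shuffling, {\it Combin. Probab. Comput.} {\bf 11} (2002), 79--95.

\bibitem[T]{T} Tanny, S., A probabilistic interpretation of Eulerian numbers, {\it Duke Math. J.} {\bf 40} (1973), 717--722.

\end{thebibliography}

\end{document}
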